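\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\MM}{\mathcal M}
\newcommand{\BB}{\mathcal B}
\newcommand{\bA}{\mathbf A}
\newcommand{\gs}{\mathfrak g}
\newcommand{\tp}{{}^{\mathrm t}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}
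\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\val}{val}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Spin $L$-functions for $\GSp_6$ via Poincar\'e series]{Algebraicity of Spin $L$-functions for $\GSp_6$\\ via Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eischen, Rosso, and Shah on critical values of Spin $L$-functions of Siegel cusp forms of degree $3$. We write down one holomorphic series and sum it in two orders. One order shows that its Fourier coefficients are algebraic, and the other shows that it is a kernel for the $L$-value. The argument needs no explicit formula for ramified Siegel series, no nearly holomorphic forms, and no prior result on ratios of Petersson products. It also removes the hypothesis on Fourier coefficients at maximal orders, and it allows twists by all Dirichlet characters.
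\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Eischen, Rosso, and Shah \cite{ERS} established algebraicity and Galois equivariance for critical values of the degree $8$ $L$-function of a Siegel eigenform on $\GSp_6$. This paper gives a simpler proof, which yields a stronger statement.

\subsection{Context and relevance}
Shimura's method \cite{Shi76} expresses an $L$-value as the Petersson product of a cusp form with a form whose Fourier coefficients are algebraic. For Spin $L$-functions on $\GSp_6$, the analytic input is available through Evdokimov's Dirichlet series \cite{Evd} and Pollack's integral representation \cite{Pol}. The latter involves an Eisenstein series on a group of type $D_6$, and most of \cite{ERS} is devoted to the arithmetic of that series.

Let $\phi$ be a Siegel cusp form of degree $3$, weight $2r$, and level $\Gamma^0(M)$ that is a Hecke eigenform at all primes $p\nmid M$. Let $\Pi$ be an associated cuspidal representation of $\PGSp_6$, with Satake parameters $b_0,\dots,b_3$ at $p$. For a Dirichlet character $\chi$, put
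\[
L^{(M)}(s,\Pi\otimes\chi,\Spin)=\prod_{p\nmid M}Q_p(\chi(p)p^{-s})^{-1},\qquad
Q_p(x)=\prod_{J\subseteq\{1,2,3\}}\Bigl(1-x\,b_0\prod_{j\in J}b_j\Bigr).
\]
The center of symmetry is $1/2$. For $\sigma\in\Aut(\C)$, let $\phi^\sigma$ be the result of applying $\sigma$ to the Fourier coefficients of $\phi$, and let $\Pi^\sigma$ be associated to $\phi^\sigma$. When $\sigma$ is complex conjugation we write $\phi^\natural$. The field generated by the Fourier coefficients is $\Q(\phi)$, and the Gauss sum of a primitive character $\chi$ is $\gs(\chi)$. Our Petersson product $\langle\,,\rangle$ is conjugate-linear in the first variable and carries no volume factor.

\begin{thm}[Main theorem]\label{thm:main}
Suppose that $2r\geq12$, that $s_0$ is an integer with $4\leq s_0\leq r-2$, and that $\chi$ is a primitive Dirichlet character, possibly trivial, whose conductor divides $M$. Put $d=4s_0+6r-6$. Then $L^{(M)}(s_0,\Pi\otimes\chi,\Spin)$ is finite and nonzero. For every cusp form $\phi'$ of the same weight and level as $\phi$, and every $\sigma\in\Aut(\C)$,
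\begin{equation}\label{eq:main}
\sigma\left(\frac{\pi^{d}\,\gs(\chi)^4\,\langle\phi'^{\,\natural},\phi\rangle}{L^{(M)}(s_0,\Pi\otimes\chi,\Spin)}\right)
=\frac{\pi^{d}\,\gs(\chi^\sigma)^4\,\langle(\phi'^{\,\sigma})^\natural,\phi^\sigma\rangle}{L^{(M)}(s_0,\Pi^\sigma\otimes\chi^\sigma,\Spin)}.
\end{equation}
\end{thm}

The following corollary is \cite[Theorem 1.1.2]{ERS}, with two improvements. We do not assume that $\phi$ has a nonzero Fourier coefficient corresponding to a maximal quaternion order, and we do not adjoin $\gs(\chi)$ to $\Q(\phi)$.

\begin{cor}\label{cor:main}
Suppose in addition that $\chi$ is real. Whenever its denominator is nonzero, the ratio
\[
\mathcal L(\phi)=\frac{L^{(M)}(s_0,\Pi\otimes\chi,\Spin)}{\pi^{4s_0+6r-6}\langle\phi^\natural,\phi\rangle}
\]
lies in $\Q(\phi)$ and satisfies $\sigma(\mathcal L(\phi))=\mathcal L(\phi^\sigma)$ for all $\sigma\in\Aut(\C)$. If $\phi$ is scaled to have Fourier coefficients in a CM field, then both assertions also hold with $\langle\phi,\phi\rangle$ in place of $\langle\phi^\natural,\phi\rangle$.
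\end{cor}

\begin{rmk}
Two normalizations in \cite[Theorem 1.1.2]{ERS} have to be read as they are stated here. First, the period involving $\phi^\natural$ is the one that is complex bilinear in $\phi$, as in \cite[Proposition 3.1.3]{ERS}. Second, if only a multiple of $\phi$ has coefficients in a CM field, then the last assertion concerns that multiple. The other readings fail on replacing $\phi$ by $z\phi$, with $z$ and $\bar z$ algebraically independent over $\Q(\phi)$.
\end{rmk}

\subsection{Connections with conjectures}
For arbitrary $\chi$, Theorem \ref{thm:main} places the ratio $\mathcal L(\phi)$ in $\Q(\phi,\chi)\gs(\chi)^4$. This confirms an expectation stated in \cite[\S1.3.2]{ERS}. The exponent $4$ is the one that Deligne's conjecture \cite{Del} predicts for a motive of rank $8$ on which complex conjugation has trace zero.

\subsection{The approach in this paper}
For a positive definite half-integral matrix $T$, we study the series
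\[
K(Z)=\sum_{g}\Phi(g)\,\det(C_gZ+D_g)^{-2r}\,\tr(T\,gZ)^{-(3r-s_0-2)}
\]
on the Siegel upper half-space. Here $g$ runs over $\Sp_6(\Q)$ modulo the translations that preserve $\tr(TZ)$, and $\Phi(g)$ is a value of $\chi$ or zero. Grouping the terms by cosets of a congruence subgroup turns $K$ into a sum of classical Poincar\'e series, whose Petersson product with an eigenform is Evdokimov's series. Indexing the same terms by quaternionic Hermitian matrices turns $K$ into a sum of translates of a single function, to which the Lipschitz formula applies.

This shortens the proof in \cite{ERS} in four ways.
\begin{itemize}
\item The group of type $D_6$, its Eisenstein series, and the unfolding of Pollack's integral are replaced by a change of variables (Lemma \ref{lem:rearrange}).
\item The series $K$ is holomorphic for every $s_0$. A dimension count (Lemma \ref{lem:infinite}) takes the place of Maass--Shimura operators and holomorphic projection.
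\item No singular Fourier coefficients occur. For the others, we need only know that the local factors are rational polynomials, and what they are at almost all primes. Lemma \ref{lem:finite} proves this in two paragraphs, in place of the rank-by-rank computation in \cite[\S4.2]{ERS}.
\item As $T$ varies, the kernels span the space of cusp forms. This gives \eqref{eq:main} by linear algebra, without Garrett's theorem on Petersson products \cite{Gar} or the rationality of the splitting into cusp forms and Eisenstein series.
\end{itemize}
Like \cite{ERS}, we quote Evdokimov's identity (Theorem \ref{thm:evd}), the Lipschitz formula \eqref{eq:lipschitz}, and the basic theory of Siegel modular forms, including the action of $\Aut(\C)$. We use no result proved in \cite{ERS}.

\subsubsection{Organization of the paper}
Sections \ref{sec:setting} and \ref{sec:forms} collect what we need about quaternionic matrices and Siegel modular forms. Section \ref{sec:kernel} defines the kernel and finds its Fourier expansion. Section \ref{sec:proof} computes its Petersson products and proves the main theorem. Appendix \ref{app} justifies the use of Evdokimov's identity at higher level.

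\subsubsection{Directions not pursued here}
We rely on absolute convergence, so, like \cite{ERS}, we do not reach $s_0=1,2,3$. We also do not recover the explicit local polynomials of \cite{ERS}, which were computed there with $p$-adic interpolation in view.

\subsection{Relation to other developments}
The kernel is modeled on the contribution of the open orbit to Pollack's integral. The matrix $\bA$ and the integrality condition in Section \ref{sec:defK} come from \cite[\S\S3, 5]{Pol}, which builds on Gross--Lucianovic \cite{GL}. Expanding a holomorphic kernel in two ways is a method of Zagier \cite{Zag}. Raising weights without losing holomorphy is familiar from \cite{BSP,Ibu99}. Removing singular coefficients by a support condition at the level goes back to Shimura \cite{Shi83}; see \cite{BJ} for quaternionic groups. The content of Lemma \ref{lem:finite} is classical (compare \cite{Tsa}). Our proof of it combines an averaging argument in the spirit of Karel \cite{Kar} with Siegel's interpretation of such sums as representation numbers.

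The hypothesis on maximal orders was verified in level one by B\"ocherer--Das \cite{BD} and, after work of Washburn \cite{Was}, for newforms of odd level by Anamby--Das \cite{AD}. We do not need these results, because we allow the level of the kernel to absorb $\det T$.

\section{Our setting}\label{sec:setting}
We fix $r,s_0,M,\chi$ as in Theorem \ref{thm:main} and put
\[
k=2r,\qquad \ell=2s_0+4,\qquad t=r-s_0-2,\qquad n=k+t.
\]
Thus $\ell\geq12$, $t\geq0$, $k=\ell+2t$, and $n=\ell+3t$. We write $e(z)=e^{2\pi iz}$. Let $\HH_3$ be the Siegel upper half-space, and let $\TT$ be the set of positive definite half-integral symmetric $3\times3$ matrices. The group $\GL_3$ acts on $3\times3$ matrices on the right by
\[
X\cdot m=\det(m)\,m^{-1}X\,\tp m^{-1}.
\]
Note that $X\cdot(\lambda m)=\lambda X\cdot m$ for scalars $\lambda$, and that $\det(T\cdot m)=\det T\det m$.

Let $N$ be an even multiple of $M$, to be chosen in Section \ref{sec:end}. We call $T\in\TT$ \emph{admissible} if every prime factor of the integer $4\det T$ divides $N$. Let $R$ be the ring of rational numbers with denominator prime to $N$. Let $c$ be the conductor of $\chi$, let $N_1$ be the product of the primes dividing $N$ but not $c$, and put $N_0=cN_1$. Then $N_0$ divides $N$ and has the same prime factors. We regard $\chi$ as a character of $R^\times$.

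\subsection{Hermitian matrices over a quaternion algebra}
Fix an admissible $T$. Its Clifford algebra has generators $\varepsilon_1,\varepsilon_2,\varepsilon_3$, with $\varepsilon_i^2=T_{ii}$ and $\varepsilon_i\varepsilon_j+\varepsilon_j\varepsilon_i=2T_{ij}$. The even part
\[
\OO=\Z+\Z\varepsilon_2\varepsilon_3+\Z\varepsilon_3\varepsilon_1+\Z\varepsilon_1\varepsilon_2
\]
is an order of reduced discriminant $4\det T$ in a definite quaternion algebra $\mathbb B$, whose conjugation $*$ reverses products of the $\varepsilon_i$ \cite{GL}. Let $H$ be the $15$-dimensional space of Hermitian $3\times3$ matrices over $\mathbb B$, and let $H_0$ be the lattice of those with entries in $\OO$.

We recall the standard operations on $H$ \cite[\S2.1]{Pol}, all of which extend to $H\otimes\C$. Put $\tr(X,Y)=\frac12\tr(XY+YX)$. If $X$ has diagonal entries $c_1,c_2,c_3$ and $(x_1,x_2,x_3)=(X_{23},X_{31},X_{12})$, then
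\[
\Nm X=c_1c_2c_3-\sum_i c_ix_ix_i^*+x_1x_2x_3+(x_1x_2x_3)^*.
\]
The adjoint $X^\#\in H$ has corresponding entries $c_{i+1}c_{i+2}-x_ix_i^*$ and $(x_{i+1}x_{i+2})^*-c_ix_i$, with indices modulo $3$. These are the usual formulas for the determinant and the adjugate $\adj$, with the factors in a prescribed order. We have $XX^\#=\Nm(X)1_3$ and
\begin{equation}\label{eq:polar}
\Nm(X+Y)=\Nm X+\tr(X^\#,Y)+\tr(X,Y^\#)+\Nm Y.
\end{equation}

Put $\re X=\frac12(X+\tp X)$, and define $V(X)\in M_3(\Q)$ by
\[
(x_1,x_2,x_3)\equiv(\varepsilon_2\varepsilon_3,\varepsilon_3\varepsilon_1,\varepsilon_1\varepsilon_2)V(X)\pmod{\Q^3}.
\]
The map $X\mapsto(\re X,V(X))$ identifies $H_0[\frac12]$ with $\Sym_3(\Z[\frac12])\oplus M_3(\Z[\frac12])$. The transformation rule for alternating $3\times3$ matrices gives $V(X\cdot m)=V(X)m$. The matrix
\[
\bA=(\varepsilon_i\varepsilon_j)_{i,j}\in H_0
\]
therefore satisfies
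\begin{equation}\label{eq:Am}
\re(\bA\cdot m)=T\cdot m,\qquad V(\bA\cdot m)=m.
\end{equation}
In particular, each $X\in H$ with $\det V(X)\neq0$ is uniquely of the form $S+\bA\cdot v$, with $S\in\Sym_3(\Q)$ and $v\in\GL_3(\Q)$.

\begin{lem}\label{lem:rankone}
Let $X=S+\bA\cdot v$ as above.
\begin{enumerate}
\item[(a)] If $z$ is a $3\times3$ matrix of commuting indeterminates, then
\[
\det(z+S)+\tr\bigl((\bA\cdot v)\adj(z+S)\bigr)=\det z+\tr(X\adj z)+\tr(X^\#z)+\Nm X.
\]
\item[(b)] Let $Z\in\HH_3$, $W=Z+S$, and $\rho=1+\tr((T\cdot v)W^{-1})$. Then $\rho\neq0$, and
\[
\Nm(Z+X)=\rho\det W,\qquad \det V\bigl((Z+X)^{-1}\bigr)=-\rho^{-3}\det(v)\det(W)^{-2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $A=\bA\cdot v$. Then $A=\det(v)(\varepsilon_i'\varepsilon_j')$, where the $\varepsilon'_i$ are linear combinations of the $\varepsilon_j$. Each $\varepsilon_i'^2$ is a scalar, so $A^\#=0$ and $\Nm A=0$. Similarly, $\sum Y_{ij}\varepsilon'_i\varepsilon'_j$ is a scalar for $Y\in\Sym_3(\C)$, so $AYA=\tr((T\cdot v)Y)A$.

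(a) Let $\times$ be the polarization of the adjugate. We have $X^\#=\adj S+A\times S$, and $\Nm X=\det S+\tr(A\adj S)$ by \eqref{eq:polar}. Now expand the left side in $z$ and use $\tr(A(S\times z))=\tr((A\times S)z)$. The last identity is valid because it holds for matrices with commuting entries and is linear in $A$.

(b) The number $\rho$ is not real, since $T\cdot v$ is definite and $-W^{-1}\in\HH_3$. The first formula follows from \eqref{eq:polar}. From $AW^{-1}A=(\rho-1)A$ we get
\[
(W+A)^{-1}=W^{-1}-\rho^{-1}W^{-1}AW^{-1}=W^{-1}-(\rho\det W)^{-1}\bA\cdot(vW).
\]
The second formula now follows from \eqref{eq:Am}.
\end{proof}

\subsection{Denominators}\label{sec:denom}
For $X\in H$, let $\kappa(X)$ be the least positive integer $\kappa$ such that $\kappa X,\kappa X^\#\in H_0[1/N]$ and $\kappa\Nm X\in\Z[1/N]$. It is prime to $N$.

Let $p\nmid N$, and identify $\OO\otimes\Z_p$ with $M_2(\Z_p)$. Let $\Omega$ be the block diagonal matrix with three blocks $\smat01{-1}0$. Then $X\mapsto\tilde X=X\Omega$ identifies $H_0\otimes\Z_p$ with the module $\Alt_6(\Z_p)$ of alternating matrices. The norm becomes the Pfaffian, the entries of $X^\#$ become the $4\times4$ sub-Pfaffians up to sign, and
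\[
\tr(h,X)=\tfrac12\tr(\hat h\tilde X),\qquad\text{where }\hat h=\Omega^{-1}h\text{ is alternating.}
\]
Hence the $p$-part $\kappa_p(X)$ of $\kappa(X)$ is the common denominator of the sub-Pfaffians of $\tilde X$. It depends only on $\tilde X$ modulo $\Alt_6(\Z_p)$, and it is invariant under $\tilde X\mapsto g\tilde X\,\tp g$ for $g\in\GL_6(\Z_p)$. In a suitable basis $\xi_1,\xi_1',\dots,\xi_3,\xi_3'$ of $\Z_p^6$ we have
\begin{equation}\label{eq:normalform}
\tilde X\equiv\sum_{i=1}^3p^{-a_i}\,\xi_i\wedge\xi_i'\quad\text{with }a_i\geq0,\qquad \kappa_p(X)=p^{a_1+a_2+a_3}.
\end{equation}
The Grassmannian of planes in $6$-space is covered by $15$ affine spaces of dimension $8$. So $\xi_i\wedge\xi_i'$ takes at most $15p^{9a}$ values modulo $p^a$. Since $\ell>10$, we conclude that
\begin{equation}\label{eq:kappasum}
\sum_{X\in(H_0\otimes R)/H_0}\kappa(X)^{-\ell}\leq\prod_{p\nmid N}\Bigl(1+15\sum_{a\geq1}p^{(9-\ell)a}\Bigr)^3<\infty.
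\end{equation}

\subsection{The Hermitian symmetric space}
Let $\HH$ be the set of $X+iY\in H\otimes\C$ with $X,Y\in H\otimes\R$ and $Y$ positive definite. It contains $\HH_3$. Put $\Lambda=N^2H_0$, and take its dual $\Lambda^\vee$ and covolume with respect to $\tr(\,,\,)$. Since $\ell>9$, the Lipschitz formula \cite[Theorem 1]{Ibu21} gives
\begin{equation}\label{eq:lipschitz}
\sum_{X\in\Lambda}\Nm(Z+X)^{-\ell}=C_0\,(2\pi i)^{3\ell-6}\sum_{h\in\Lambda^\vee,\ h>0}\Nm(h)^{\ell-5}e(\tr(h,Z)),
\end{equation}
where $C_0^{-1}=-\mathrm{covol}(\Lambda)\Gamma(\ell)\Gamma(\ell-2)\Gamma(\ell-4)$. Both sides converge absolutely and locally uniformly on $\HH$. The covolume of $H_0$ is $(4\det T)^3$, so $C_0\in\Q^\times$.

\section{\texorpdfstring{Modular forms on $\GSp_6$}{Modular forms on GSp6}}\label{sec:forms}
Our references for the standard facts in this section are \cite{AZ,AS,Kli}.

\subsection{Siegel modular forms}
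For $g=\smat{A_g}{B_g}{C_g}{D_g}\in\GSp_6(\Q)$ with similitude $\nu(g)>0$, put
\[
(f|g)(Z)=\nu(g)^{3r}\det(C_gZ+D_g)^{-k}f(gZ).
\]
We use the elements
\[
u(Y)=\begin{pmatrix}1&Y\\0&1\end{pmatrix},\quad
\bar u(Y)=\begin{pmatrix}1&0\\Y&1\end{pmatrix},\quad
\mu(m)=\begin{pmatrix}\tp m^{-1}&0\\0&m\end{pmatrix},\quad
w=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
and write $\mathcal U$ for the group of all $u(Y)$ with $Y$ symmetric. The subgroups $\Gamma_0(N)$ and $\Gamma^0(N)$ of $\Sp_6(\Z)$ are defined by $C_g\equiv0$ and $B_g\equiv0\pmod N$, respectively. Let $S_k(N)$ be the finite-dimensional space of cusp forms $f=\sum_{T\in\TT}a_f(T)e(\tr TZ)$ for $\Gamma_0(N)$. In this subsection and the next, $N$ may be any positive integer.

\subsubsection{Hecke operators}\label{sec:hecke}
The space $S_k(N)$ is the direct sum of the simultaneous eigenspaces of the Hecke operators at primes $p\nmid N$. An \emph{eigenform} is a nonzero element $f$ of one of them, and we write $L^{(N)}(s,f,\chi)$ for its twisted Spin $L$-function. The coefficients of $Q_p$ are the eigenvalues of fixed $\Q$-linear combinations of double cosets. The reciprocal roots of $Q_p$ have absolute value at most $p^3$; this is the trivial bound, valid for every unitary spherical representation \cite[\S4.7]{Mac}.

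For $p\mid N$, the operator $U_p$ given by $a_{U_pf}(T)=a_f(pT)$ preserves $S_k(N)$ and commutes with the Hecke operators above.

\begin{lem}\label{lem:Up}
Every eigenvalue of $U_p$ on $S_k(N)$ has absolute value less than $p^{3r}$.
\end{lem}

\begin{proof}
The form $p^{-3r}U_pf$ is the average of the forms $f|\smat1S0p$, for $S\in\Sym_3(\Z/p\Z)$. On a common congruence subgroup, these all have the same Petersson norm as $f$. If $U_pf=\alpha f$ with $|\alpha|\geq p^{3r}$, then strict convexity forces them to be equal, so $f(Z/p)=\alpha f(Z)$. The support of $a_f$ is then stable under $T\mapsto T/p$, and so $f=0$.
\end{proof}

\subsubsection{The action of $\Aut(\C)$}\label{sec:galois}
We recall Shimura's description of this action \cite[\S10]{Shi00}. The map $f\mapsto f^\sigma$ preserves the cusp forms for the principal congruence subgroup of level $N$. If $\sigma(e(1/N))=e(\alpha/N)$ and $\gamma,\gamma'\in\Sp_6(\Z)$, then
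\[
(f|\gamma)^\sigma=f^\sigma|\gamma'\qquad\text{whenever}\quad
\gamma'\equiv\begin{pmatrix}A_\gamma&\alpha B_\gamma\\ \alpha^{-1}C_\gamma&D_\gamma\end{pmatrix}\pmod N.
\]
Consequently $\sigma$ preserves $S_k(N)$. On that space it commutes with $f\mapsto f|w$, and with the trace $\Tr f=\sum_{\gamma\in\Gamma_0(N)\backslash\Gamma_0(M)}f|\gamma$ for $M\mid N$. It also commutes with each $U_p$ and with the double coset operators at $p\nmid N$.

\subsection{Petersson inner product and Poincar\'e series}
On $S_k(N)$ we put
\[
\langle f',f\rangle_N=\int_{\Gamma_0(N)\backslash\HH_3}\overline{f'(Z)}f(Z)\det(Y)^{k-4}\,dX\,dY,\qquad
(f',f)_N=\langle f'^{\,\natural},f\rangle_N,
\]
where $Z=X+iY$. The form $(\,,\,)_N$ is complex bilinear, and $(f',f)_N=(\Tr f',f)_M$ for $f\in S_k(M)$. Since $k>6$, the Poincar\'e series
\[
P_T=\sum_{\gamma\in\mathcal U(\Z)\backslash\Gamma_0(N)}e(\tr TZ)|\gamma\qquad(T\in\TT)
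\]
converges absolutely and lies in $S_k(N)$. The formula $f^\natural(Z)=\overline{f(-\bar Z)}$ shows that $P_T^\natural=P_T$. The usual unfolding gives
\begin{equation}\label{eq:poincare}
(P_T,f)_N=C_1\,\pi^{8-3k}\det(T)^{2-k}a_f(T),
\end{equation}
where $C_1=2\cdot4^{6-3k}\pi^{-1/2}\Gamma(k-2)\Gamma(k-\frac52)\Gamma(k-3)\in\Q^\times$.

\subsection{\texorpdfstring{A Dirichlet series for the Spin $L$-function}{A Dirichlet series for the Spin L-function}}
Consider the matrices $m\in M_3(\Z)$ such that $\det m$ is positive and prime to $N$, and $T\cdot m\in\TT$. Let $\MM_N(T)$ be a set of representatives for them modulo right multiplication by $\SL_3(\Z)$.

\begin{thm}[{Evdokimov \cite[Theorem 3]{Evd}, in the form of \cite[Theorem 4.1]{Pol}}]\label{thm:evd}
Let $f$ be a cuspidal eigenform of level one and any even weight $2r$. If the even Clifford order of $T\in\TT$ is maximal, then
\[
\sum_{\lambda\geq1}\ \sum_{m\in\MM_1(T)}\frac{a_f(\lambda T\cdot m)}{\lambda^{s+3r-3}\det(m)^{s+r}}
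=\frac{a_f(T)\,L^{(1)}(s,f,1)}{\zeta(2s)\,\zeta^{(4\det T)}(2s+2)}.
\]
\end{thm}

As usual, a superscript removes the Euler factors at the primes dividing it. At each odd prime not dividing $4\det T$, this is an identity for the action of the local Hecke algebra on Fourier coefficients, and it does not depend on the level. Appendix \ref{app} proves this assertion and deduces the following version.

\begin{prop}\label{prop:dirichlet}
Let $f\in S_k(N)$ be an eigenform, and let $T$ be admissible. Then, as formal Dirichlet series,
\[
\sum_{\substack{\lambda\geq1\\(\lambda,N)=1}}\ \sum_{m\in\MM_N(T)}\frac{\chi(\lambda\det m)\,a_f(\lambda T\cdot m)}{\lambda^{s+3r-3}\det(m)^{s+r}}
=\frac{a_f(T)\,L^{(N)}(s,f,\chi)}{L^{(N)}(2s,\chi^2)\,L^{(N)}(2s+2,\chi^2)}.
\]
\end{prop}

\begin{lem}\label{lem:converge}
For every $f\in S_k(N)$ and $T\in\TT$,
\[
\sum_{\lambda\geq1}\ \sum_{m\in\MM_N(T)}\frac{|a_f(\lambda T\cdot m)|}{\lambda^{s_0+3r-3}\det(m)^{s_0+r}}<\infty.
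\]
If $f$ is an eigenform and $a_f(T)\neq0$ for some admissible $T$, then $L^{(N)}(s,f,\chi)$ converges absolutely at $s_0$ and is nonzero there.
\end{lem}

\begin{proof}
The function $|f(Z)|\det(Y)^r$ is bounded. For $T'\in\TT$ and $x\geq1$, Parseval's identity at $Y=(xT')^{-1}$ therefore gives $\sum_{\lambda\leq x}|a_f(\lambda T')|^2\ll_f x^{6r}\det(T')^{2r}$. By Cauchy--Schwarz,
\[
\sum_{\lambda\leq x}|a_f(\lambda T')|\ll_f x^{3r+1/2}\det(T')^{r}.
\]
Since $s_0+3r-3\geq3r+1$, the double sum is bounded by a multiple of $\sum_m\det(m)^{-s_0}$, which is at most $\zeta(s_0)\zeta(s_0-1)\zeta(s_0-2)$. Under the further hypotheses, Proposition \ref{prop:dirichlet} shows that the Dirichlet series $L^{(N)}(s,f,\chi)$ converges absolutely at $s_0$. Its Euler product then converges absolutely and has no zero factor.
\end{proof}

\section{\texorpdfstring{A holomorphic kernel on $\GSp_6$}{A holomorphic kernel on GSp6}}\label{sec:kernel}
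Throughout this section, $T$ is admissible. We define the kernel in Section \ref{sec:defK} and study its Fourier expansion in Section \ref{sec:fourier}.

\subsection{Definition of the kernel}\label{sec:defK}
Put $F(Z)=\tr(TZ)^{-n}$. It is holomorphic on $\HH_3$ and invariant under
\[
\mathcal U_0=\{u(Y)\in\mathcal U(\Q):\tr(TY)=0\}.
\]
We sum its translates subject to a congruence condition at $N$ and an integrality condition away from $N$.

\subsubsection{The congruence condition}
Let $\Delta$ be the group of $g\in\Sp_6(R)$ with $C_g\equiv0\pmod N$. Since $D_g\in\GL_3(R)$ for such $g$, the set $\mathcal U(\Q)\Delta$ consists of the products
\begin{equation}\label{eq:bruhat}
g=u(Y)\mu(m)\bar u(-S),\qquad Y\in\Sym_3(\Q),\ \ m\in\GL_3(R),\ \ S\in N\Sym_3(R),
\end{equation}
and the factors are unique. Put $x(g)=\tr(TY)$. Right multiplication by $\Delta$ changes $Y$ by an element of $\Sym_3(R)$, and so it changes $x(g)$ by an element of $R$.

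\subsubsection{The integrality condition}
Let $z$ be a $3\times3$ matrix of commuting indeterminates. For $g\in\Sp_6(\Q)$, put
\[
\Xi_g(z)=\det(C_gz+D_g)\,\tr\bigl(\bA\,(A_gz+B_g)(C_gz+D_g)^{-1}\bigr).
\]
The maximal minors of $\binom z1$ are, up to sign, the minors of $z$ of all sizes. On their span, the operation $P(z)\mapsto\det(C_gz+D_g)P(gz)$ is given by $\bigwedge^3g$. Hence $\Xi_g$ is a $\mathbb B$-linear combination of the minors of $z$. We call $g$ \emph{integral} if the coefficients lie in $\OO[1/N]$. This property is invariant under right multiplication by $\Sp_6(\Z)$.

For $g=u(Y)\mu(m)$ and $y=\det(m)\tr(TY)$, direct substitution gives
\begin{equation}\label{eq:parabolic}
(F|g)(Z)=\det(m)^t\bigl(\tr((T\cdot m)Z)+y\bigr)^{-n},\qquad \Xi_g(z)=\tr((\bA\cdot m)z)+y.
\end{equation}

\subsubsection{The series}
Define $\Phi(g)=\bar\chi(N_0x(g))$ if $g$ is integral, $g\in\mathcal U(\Q)\Delta$, and $N_0x(g)\in R^\times$. Otherwise define $\Phi(g)=0$. Then $\Phi$ is invariant under $\mathcal U_0$ on the left and under $\Gamma_0(N)$ on the right. We put
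\[
K_{T,\chi}=\sum_{g\in\mathcal U_0\backslash\Sp_6(\Q)}\Phi(g)\,F|g,\qquad
K^*_{T,\chi}=\frac{L^{(N)}(\ell-2,\chi^2)\,L^{(N)}(\ell-4,\chi^2)}{(2\pi i)^{3\ell+3t-6}\,\gs(\chi)^3}\,K_{T,\chi}.
\]

\subsection{Main result for the Fourier expansion of the kernel}\label{sec:fourier}

\begin{thm}\label{thm:fourier}
The series $K_{T,\chi}$ converges absolutely and locally uniformly on $\HH_3$. Applying $\sigma\in\Aut(\C)$ to the Fourier coefficients of $K^*_{T,\chi}|w$ gives those of $K^*_{T,\chi^\sigma}|w$.
\end{thm}

We first rewrite the series as a sum over $H$. We then treat the infinite and finite parts of its Fourier coefficients.

\subsubsection{A change of variables}
Define a holomorphic function on $\HH$ by
\[
\Psi(Z)=\Nm(Z)^{-\ell}\bigl(\det V(Z^{-1})\bigr)^t.
\]
If $X=S+\bA\cdot v$ with $S\in N\Sym_3(R)$ and $v\in N_0\GL_3(R)$, put $\theta_\chi(X)=\chi(\det(-v/N_0))$. For all other $X\in H$, put $\theta_\chi(X)=0$. The function $\theta_\chi$ is supported in $H_0\otimes R$. It is periodic modulo $\Lambda\otimes R$, because such a translation changes neither $v/N_0$ nor $\bA\cdot v$ modulo $N$. Moreover,
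\begin{equation}\label{eq:homog}
\theta_\chi(\alpha X)=\chi(\alpha)^3\theta_\chi(X)\qquad(\alpha\in R^\times).
\end{equation}

\begin{lem}\label{lem:rearrange}
Term by term,
\[
(K_{T,\chi}|w)(Z)=N_0^\ell\sum_{X\in H_0\otimes R}\ \sum_{\substack{j\in\kappa(X)\Z\\(j,N)=1}}\chi^2(j)\,j^{-\ell}\,\theta_\chi(X)\,\Psi(Z+X).
\]
\end{lem}

\begin{proof}
Write $g$ as in \eqref{eq:bruhat}, and suppose that $N_0x(g)\in R^\times$. Put
\[
y=x(g)\det m,\qquad j=N_0y,\qquad v=-m/y,\qquad X=S+\bA\cdot v.
\]
This is a bijection from the cosets $\mathcal U_0g$ in question to the pairs $(j,X)$ with $j\in R^\times$ and $\theta_\chi(X)\neq0$. Since $m=j(-v/N_0)$, we have
\[
\bar\chi(N_0x(g))=\bar\chi(j)\chi(\det m)=\chi^2(j)\theta_\chi(X).
\]
Now $gw=u(Y)\mu(m)\,wu(S)$, and $wu(S)$ sends $Z$ to $-(Z+S)^{-1}$. By \eqref{eq:parabolic} and Lemma \ref{lem:rankone}, whose notation we keep,
\begin{align*}
(F|gw)(Z)&=\det(m)^t\det(W)^{-k}(y\rho)^{-n}=y^{-\ell}\,\Psi(Z+X),\\
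\Xi_{gw}(z)&=y\bigl(\det z+\tr(X\adj z)+\tr(X^\#z)+\Nm X\bigr).
\end{align*}
The second line shows that $gw$, and hence $g$, is integral exactly when $j\in\kappa(X)\Z$.
\end{proof}

\subsubsection{Infinite part}
For a polynomial $q$ on $H$, let $q(\partial)$ be the constant coefficient operator with $q(\partial)e^{\tr(h,Z)}=q(h)e^{\tr(h,Z)}$.

\begin{lem}\label{lem:infinite}
There is a polynomial $q$ on $H$ with rational coefficients such that
\[
\sum_{X\in\Lambda}\Psi(Z+X)=C_0\,(2\pi i)^{3\ell+3t-6}\sum_{h\in\Lambda^\vee,\ h>0}q(h)\Nm(h)^{\ell-5}e(\tr(h,Z)).
\]
Both sides converge absolutely and locally uniformly on $\HH$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the $\Q$-vector space of homogeneous polynomials of degree $3t$ on $H$. The derivatives of $\Nm Z$ and $Z^{-1}$ in a direction $X\in H$ are $\Nm(Z)\tr(Z^{-1},X)$ and $-Z^{-1}XZ^{-1}$. Hence there is a linear endomorphism $q\mapsto q^\dagger$ of $\mathcal P$ such that
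\[
q(\partial)\Nm(Z)^{-\ell}=\Nm(Z)^{-\ell}q^\dagger(Z^{-1}).
\]
By Cauchy's estimates, we may apply $q(\partial)$ to \eqref{eq:lipschitz} term by term, and the mode of convergence is preserved. If $q^\dagger=0$, we find that $q$ vanishes at all positive definite $h\in\Lambda^\vee$. These points are Zariski dense, so $q=0$. Thus the endomorphism is injective, and therefore surjective. Choose $q$ with $q^\dagger=(\det V)^t$, and apply $q(\partial)$ to \eqref{eq:lipschitz}.
\end{proof}

\subsubsection{Finite part}
Let $p\nmid N$, and let $h\in\Lambda^\vee$ be positive definite. View $e$ as a character of $\Q_p/\Z_p=\Z[1/p]/\Z$. With the notation of Section \ref{sec:denom}, define the power series
\[
\BB_p(h,x)=\sum_{\tilde X\in\Alt_6(\Q_p/\Z_p)}e\bigl(\tfrac12\tr(\hat h\tilde X)\bigr)\,x^{\val_p\kappa_p(X)}.
\]

\begin{lem}\label{lem:finite}
We have $\BB_p(h,x)\in\Q[x]$. If $\Nm h$ is a $p$-adic unit, then
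\[
\BB_p(h,x)=(1-x)(1-p^2x)(1-p^4x).
\]
\end{lem}

\begin{proof}
The coefficients are finite sums of roots of unity. They are rational because $\kappa_p$ is invariant under scaling by $\Z_p^\times$. Now consider the terms in which $\tilde X$ has order $p^a$, with $a\geq1$. Put $a'=\lceil a/2\rceil$ and $\delta=\val_p\Nm h$. For $Y\in M_6(\Z_p)$, the action of $1+p^{a'}Y$ permutes these $\tilde X$ and preserves $\kappa_p$. It multiplies the value of the character by $e(p^{a'}\tr(\tilde X\hat hY))$. Averaging over $Y$ leaves only the terms for which $p^{a'}\tilde X\hat h$ is integral. Since $p^\delta\hat h^{-1}$ is integral, this forces $a\leq a'+\delta$, that is, $a\leq2\delta+1$. So $\BB_p$ is a polynomial.

If $\delta=0$, only $a\leq1$ contributes, and \eqref{eq:normalform} gives
\[
\BB_p(h,x)=\sum_{X\in\Alt_6(\F_p)}e\bigl(\tfrac12\tr(\hat hX)/p\bigr)\,x^{\operatorname{rank}(X)/2}.
\]
This has degree at most $3$ and constant term $1$. The average of $e(\tp\xi X\xi'/p)$ over $\xi,\xi'\in\F_p^6$ is $p^{-\operatorname{rank}X}$. By orthogonality of characters, $\BB_p(h,p^{-2i})$ is therefore a multiple of the number of solutions of
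\[
\hat h\equiv\xi_1\wedge\xi_1'+\dots+\xi_i\wedge\xi_i'\pmod p.
\]
There are none for $i=0,1,2$, because $\hat h$ has rank $6$ modulo $p$. These three roots determine the polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fourier}]
The function $\sum_{X\in\Lambda}|\Psi(Z+X)|$ is continuous and $\Lambda$-periodic on $\HH$. Together with \eqref{eq:kappasum}, this shows that the series in Lemma \ref{lem:rearrange} converges absolutely and locally uniformly. Its sum over $j$ contributes $2L^{(N)}(\ell,\chi^2)\chi^2(\kappa(X))\kappa(X)^{-\ell}$. We sum over each coset of $\Lambda$ by Lemma \ref{lem:infinite}, and then use the decomposition
\[
(H_0\otimes R)/\Lambda=H_0/\Lambda\ \oplus\ \bigoplus_{p\nmid N}H_0\otimes\Q_p/\Z_p.
\]
With $x_p=\chi^2(p)p^{-\ell}$ and $\hat\theta_\chi(h)=\sum_{X\in H_0/\Lambda}\theta_\chi(X)e(\tr(h,X))$, the result is
\[
(K^*_{T,\chi}|w)(Z)=2C_0N_0^\ell\sum_{h\in\Lambda^\vee,\ h>0}b_\chi(h)\,e\bigl(\tr(\re(h)Z)\bigr),
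\]
where
\[
b_\chi(h)=q(h)\Nm(h)^{\ell-5}\,\frac{\hat\theta_\chi(h)}{\gs(\chi)^3}\prod_{p\nmid N}\frac{\BB_p(h,x_p)}{(1-x_p)(1-p^2x_p)(1-p^4x_p)}.
\]
By Lemma \ref{lem:finite}, each factor of the product is a rational function of $x_p$ over $\Q$, and almost all equal $1$. Suppose that $\sigma$ raises $N^2$-th roots of unity to the power $\alpha$. Then \eqref{eq:homog} gives $\sigma(\hat\theta_\chi(h))=\chi^\sigma(\alpha)^{-3}\hat\theta_{\chi^\sigma}(h)$, while $\sigma(\gs(\chi))=\chi^\sigma(\alpha)^{-1}\gs(\chi^\sigma)$. Hence $\sigma(b_\chi(h))=b_{\chi^\sigma}(h)$. Finally, positive definite matrices with a given diagonal form a bounded set, so only finitely many $h$ have a given real part.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We now sum the kernel in the other order, and then compare the two results.

\subsection{Integral representation}
For $p\mid N_1$, put $U_{p,\chi}=\chi(p)p^{-(s_0+3r-3)}U_p$. By Lemma \ref{lem:Up}, the eigenvalues of $pU_{p,\chi}$ have absolute value less than $p^{4-s_0}\leq1$. Hence
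\[
E_\chi=\bar\chi(N_1)\prod_{p\mid N_1}\Bigl(-1+(p-1)\sum_{a\geq1}U_{p,\chi}^a\Bigr)=\bar\chi(N_1)\prod_{p\mid N_1}\frac{pU_{p,\chi}-1}{1-U_{p,\chi}}
\]
is an invertible operator on $S_k(N)$. It preserves each Hecke eigenspace, and the second expression shows that $(E_\chi f)^\sigma=E_{\chi^\sigma}f^\sigma$.

\begin{thm}\label{thm:integral}
Let $T$ be admissible. Then $K^*_{T,\chi}\in S_k(N)$. There is a constant $C_T\in\Q^\times$, the same for all conjugates of $\chi$, such that every eigenform $f\in S_k(N)$ satisfies
\[
(K^*_{T,\chi},f)_N=C_T\,\frac{a_{E_\chi f}(T)\,L^{(N)}(s_0,f,\chi)}{\pi^d\,\gs(\chi)^4}.
\]
The right side is read as $0$ if $a_{E_\chi f}(T)=0$.
\end{thm}

\begin{proof}
Since $\Sp_6(\Q)=\mathcal U(\Q)\mu(\GL_3(\Q))\Sp_6(\Z)$, the set $\mathcal U(\Q)\Delta$ is the disjoint union of the cosets $\mathcal U(\Q)\mu(m)\gamma$. Here $\gamma$ runs over $\mathcal U(\Z)\backslash\Gamma_0(N)$, and $m$ runs over representatives of $\GL_3(R)/\GL_3(\Z)$ with positive determinant. By \eqref{eq:Am} and \eqref{eq:parabolic}, $\Phi(u(Y)\mu(m))$ is nonzero exactly when $m$ represents an element of $\MM_N(T)$ and $j=N_0y$ is an integer prime to $N$. Its value is then $\bar\chi(j)\chi(\det m)$. Thus
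\[
K_{T,\chi}=\sum_{m\in\MM_N(T)}\chi(\det m)\det(m)^t\,K_m,\qquad
K_m=\sum_{\gamma\in\mathcal U(\Z)\backslash\Gamma_0(N)}\eta\bigl(\tr((T\cdot m)Z)\bigr)\big|\gamma,
\]
where, by the Lipschitz formula in one variable,
\[
\eta(\tau)=\sum_{(j,N)=1}\bar\chi(j)\Bigl(\tau+\frac j{N_0}\Bigr)^{-n}=\frac{(-2\pi i)^n}{(n-1)!}\sum_{\lambda\geq1}G(\lambda)\lambda^{n-1}e(\lambda\tau).
\]
The Chinese remainder theorem evaluates the coefficients:
\begin{equation}\label{eq:gauss}
G(\lambda)=\sum_{j\in(\Z/N_0\Z)^\times}\bar\chi(j)e(\lambda j/N_0)=\gs(\bar\chi)\bar\chi(N_1)\chi(\lambda)\prod_{p\mid N_1}(p\,\mathbf 1_{p\mid\lambda}-1).
\end{equation}

To interchange the sums over $\gamma$ and $\lambda$, replace $\eta(\tau)$ by $\eta(\tau+i\epsilon)$ with $\epsilon>0$. The double sum then converges absolutely, by comparison with $P_{T\cdot m}$. The replacement only decreases the absolute values of the terms of the original series in $j$ and $\gamma$. Dominated convergence therefore gives
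\[
K_m=\frac{(-2\pi i)^n}{(n-1)!}\lim_{\epsilon\to0}\ \sum_{\lambda\geq1}G(\lambda)\lambda^{n-1}e^{-2\pi\lambda\epsilon}P_{\lambda T\cdot m}
\]
pointwise. The space $S_k(N)$ is finite-dimensional, so it is closed under pointwise limits and its linear functionals respect them. Hence $K_m$ and $K_{T,\chi}$ are cusp forms. By \eqref{eq:poincare} and Lemma \ref{lem:converge},
\[
(K_{T,\chi},f)_N=\frac{C_1(-2\pi i)^n\pi^{8-3k}}{(n-1)!\,\det(T)^{k-2}}\sum_{m\in\MM_N(T)}\sum_{\lambda\geq1}\frac{G(\lambda)\chi(\det m)\,a_f(\lambda T\cdot m)}{\lambda^{s_0+3r-3}\det(m)^{s_0+r}}.
\]
Use \eqref{eq:gauss}, and sum first over the part of $\lambda$ supported on $N_1$. The double sum becomes $\gs(\bar\chi)$ times the series of Proposition \ref{prop:dirichlet} for the eigenform $E_\chi f$, at $s=s_0$. The two Dirichlet $L$-values there cancel those in the definition of $K^*_{T,\chi}$. To finish, note that $\gs(\bar\chi)=\chi(-1)c/\gs(\chi)$ and
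\[
(2\pi i)^{n-(3\ell+3t-6)}\pi^{8-3k}=(2\pi i)^{6-2\ell}\pi^{8-3k}\in\Q^\times\pi^{-d}.\qedhere
\]
\end{proof}

\subsection{Proof of the algebraicity theorem}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\phi(Z)\mapsto\phi(MZ)$ identifies the cusp forms for $\Gamma^0(M)$ with $S_k(M)$. It commutes with $\sigma$ and with the Hecke operators at $p\nmid M$, and it multiplies Petersson products by $M^{-3k}$. So we may work in $S_k(M)$.

The forms in $S_k(M)$ are determined by a fixed finite set of Fourier coefficients. Choose $N$ so that the indices of these coefficients are admissible. By Lemma \ref{lem:converge}, $L^{(N)}(s_0,f,\chi)$ is then finite and nonzero for each eigenform $f\in S_k(M)$. Define a bilinear form on $S_k(M)$ by
\[
\beta_\chi(f',f)=\frac{\pi^d\,\gs(\chi)^4\,(f',f)_M}{L^{(N)}(s_0,f,\chi)}
\]
for $f$ in a Hecke eigenspace, and by linearity in general. For admissible $T$, put $\mathcal K_{T,\chi}=C_T^{-1}\Tr K^*_{T,\chi}\in S_k(M)$. Theorems \ref{thm:fourier} and \ref{thm:integral}, with Section \ref{sec:galois}, give
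\begin{equation}\label{eq:two}
(\mathcal K_{T,\chi})^\sigma=\mathcal K_{T,\chi^\sigma},\qquad
\beta_\chi(\mathcal K_{T,\chi},f)=a_{E_\chi f}(T)\quad\text{for all }f\in S_k(M).
\end{equation}

We claim that the $\mathcal K_{T,\chi}$ span $S_k(M)$. The subspace of $S_k(N)$ on which all admissible coefficients vanish is stable under each $U_p$ with $p\mid N$, and hence under $E_\chi^{-1}$. It meets $S_k(M)$ only in $0$. So the functionals $f\mapsto a_{E_\chi f}(T)$ have no common nonzero null vector in $S_k(M)$, and they span its dual. The claim follows from \eqref{eq:two} by comparing dimensions.

By \eqref{eq:two}, the identity
\[
\sigma\bigl(\beta_\chi(f',f)\bigr)=\beta_{\chi^\sigma}(f'^{\,\sigma},f^\sigma)
\]
holds for $f'=\mathcal K_{T,\chi}$. Both sides are $\sigma$-linear in $f'$, so it holds for all $f'$. This is \eqref{eq:main} with $L^{(N)}$ in place of $L^{(M)}$. It remains to multiply by $Q_p(\chi(p)p^{-s_0})$ for the primes $p$ dividing $N$ but not $M$. By Sections \ref{sec:hecke} and \ref{sec:galois}, these numbers are nonzero, and $\sigma$ carries them to the corresponding numbers for $f^\sigma$ and $\chi^\sigma$.
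\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For real $\chi$ we have $\chi^\sigma=\chi$ and $\gs(\chi)^4=c^2$. Equivariance of $\mathcal L(\phi)$ is the case $\phi'=\phi$ of \eqref{eq:main}. If the coefficients of $\phi$ lie in a CM field, then $(\phi^\natural)^\sigma=(\phi^\sigma)^\natural$, and we take $\phi'=\phi^\natural$ instead. In either case, the ratio is fixed by every automorphism of $\C$ that fixes $\Q(\phi)$, so it lies in $\Q(\phi)$.
\end{proof}

\appendix

\section{Evdokimov's identity at higher level}\label{app}
We deduce Proposition \ref{prop:dirichlet} from Theorem \ref{thm:evd}. Fix an odd prime $p$ and an integer $a\geq0$. Let $\mathsf T_a$ be the element of the spherical Hecke algebra of $\PGSp_6(\Q_p)$ whose Satake transform is the coefficient of $x^a$ in $(1-x^2)(1-p^{-2}x^2)/Q_p(x)$. For $f$ of weight $2r$, put $\tilde a_f(T)=a_f(T)\det(T)^{-r}$. We claim that
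\begin{equation}\label{eq:local}
\tilde a_{\mathsf T_af}(T)=\sum_{\substack{\lambda\geq1,\ m\in\MM_1(T)\\ \lambda\det m=p^a}}\lambda^3\,\tilde a_f(\lambda T\cdot m)
\end{equation}
for all $f\in S_{2r}(N)$ and $T\in\TT$ with $p\nmid4N\det T$.

This implies the proposition. Indeed, the lattices $m\Z^3$ and the condition $T\cdot m\in\TT$ decompose prime by prime, so we may apply \eqref{eq:local} at one prime after another. Twisting multiplies the $j$-th coefficient on both sides by $\chi(j)$.

\subsection{Independence of weight and level}
The operator $\mathsf T_a$ is a linear combination of operators $f\mapsto f|g$ with $g\in\GSp_6(\Z[1/p])$ and $C_g=0$. The same combination serves for all weights and all levels prime to $p$. For such $g$, put $m=\nu(g)^{-1}\det(D_g)D_g^{-1}$. Then
\[
\tilde a_{f|g}(T)=e\bigl(\tr((T\cdot m)B_gD_g^{-1})\bigr)\,\tilde a_f(T\cdot m).
\]
The difference of the two sides of \eqref{eq:local} therefore has the form
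\begin{equation}\label{eq:difference}
\sum_{m\in\mathcal F}C(T,m)\,\tilde a_f(T\cdot m).
\end{equation}
Here $\mathcal F\subset\GL_3(\Z[1/p])$ is a fixed finite set of matrices with positive determinant, lying in distinct cosets $m\SL_3(\Z)$. We set $C(T,m)=0$ if $T\cdot m\notin\TT$. The numbers $C(T,m)$ are independent of $f$, $r$, and $N$, and they depend only on $T$ modulo a fixed power $p^j$. Enlarge $j$ so that $m\SL_3(\Z)m'^{-1}\subset p^{-j}M_3(\Z)$ for all $m,m'\in\mathcal F$. We will show that every $C(T,m)$ vanishes.

\subsection{A test matrix}
Let $T_0$ be the matrix of the quadratic form
\[
2x_1^2+x_1x_2+bx_2^2+x_2x_3+b'x_3^2,\qquad 4\det T_0=(8b-1)b'-2.
\]
Take for $b$ a multiple of $p$ with $b-1>2p^{2j}$. By Dirichlet's theorem, choose $b'$ with $b'-1>bp^{2j}$ such that $4\det T_0$ is a prime congruent to $4\det T$ modulo $p^j$. A definite quaternion order of prime reduced discriminant is maximal, so Theorem \ref{thm:evd} applies to $T_0$.

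The only isometries $g$ of $T_0$ in $p^{-j}M_3(\Z)$ are $\pm1$. To see this, let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard basis. The form is at least $x_1^2+(b-1)x_2^2+(b'-1)x_3^2$. Evaluating it at $p^jg\mathbf e_1$ and $p^jg\mathbf e_2$ shows that $g$ is upper triangular. So $g$ acts by signs on the Gram--Schmidt basis
\[
\mathbf e_1,\qquad \mathbf e_2'=\mathbf e_2-\tfrac14\mathbf e_1,\qquad \mathbf e_3-\tfrac4{8b-1}\mathbf e_2'.
\]
Neither $2$ nor $8b-1$ is invertible in $\Z[1/p]$, so the three signs agree.

Nondegenerate ternary forms over $\Z/p^j\Z$ with the same determinant are equivalent under $\SL_3(\Z/p^j\Z)$. After replacing $T_0$ by an $\SL_3(\Z)$-equivalent matrix, we may thus assume that $T_0\equiv T\pmod{p^j}$. The matrices $T_0\cdot m$, for $m\in\mathcal F$, are pairwise inequivalent. Indeed, if $T_0\cdot m\gamma=T_0\cdot m'$ with $\gamma\in\SL_3(\Z)$, then the transpose of $m\gamma m'^{-1}$ is an isometry of determinant $1$ in $p^{-j}M_3(\Z)$, and so $m\gamma=m'$.

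\subsection{Conclusion}
By Theorem \ref{thm:evd}, the sum \eqref{eq:difference} at $T_0$ vanishes for all cusp forms of level one and even weight. Kowalski, Saha, and Tsimerman \cite{KST} prove that for fixed, pairwise inequivalent $T_1,\dots,T_h\in\TT$, the matrix $(a_{P_{T_i}}(T_{i'}))_{i,i'}$ of Fourier coefficients of level one Poincar\'e series tends to an invertible diagonal matrix as the even weight tends to infinity. In large weight, the functionals $f\mapsto\tilde a_f(T_0\cdot m)$ with $m\in\mathcal F$ and $T_0\cdot m\in\TT$ are therefore linearly independent. Hence $C(T,m)=C(T_0,m)=0$ for all $m\in\mathcal F$. This proves \eqref{eq:local}, and with it Proposition \ref{prop:dirichlet}.\qed

\end{document}
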